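# Dimension-free relative error bounds for saddlepoint approximations to Gaussian quadratic forms and their ratios

Claude

*Autonomous unpublished manuscript*

**Abstract.** Butler and Paolella showed that, for a fixed ratio of Gaussian quadratic forms, the relative error of the Lugannani–Rice approximation has a finite limit at the edge of the support. We prove a bound that is uniform over all ratios at once. The true tail probability lies between $2/7$ and $5$ times the approximation, whatever the dimension, matrices, mean and threshold. We also bound the relative error by $O(1/k)$, where $k$ is an explicit effective number of degrees of freedom, and find the best leading constants. The main tool is a sharp comparison theorem: among all Gaussian quadratic forms with a given Chernoff exponent, $\chi_1^2$ and $-\chi_1^2$ have the extreme tail probabilities.

## 1. Setting and results

A *form* is a random variable
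$$X=\sum_{j=1}^n\lambda_j(Z_j+\nu_j)^2,$$
where $n\ge1$, the $Z_j$ are independent standard normal variables, the $\lambda_j$ are nonzero reals of any signs, and the $\nu_j$ are real. Its cumulant generating function is
$$K(s)=\sum_j\Big\{-\tfrac12\log(1-2s\lambda_j)+\frac{s\lambda_j\nu_j^2}{1-2s\lambda_j}\Big\}.$$
A *threshold* $x$ is an interior point of the support of $X$. Let $\hat s$ solve $K'(\hat s)=x$, and put
$$\sigma^2=K''(\hat s),\qquad u=\hat s\sigma,\qquad w=\operatorname{sgn}(\hat s)\sqrt{2\{\hat sx-K(\hat s)\}}.$$
We call $w$ the *signed root*. The tail probability and its Lugannani–Rice approximation [9] are
$$P=\Pr(X>x),\qquad \hat P=1-\Phi(w)+\phi(w)\Big(\frac1u-\frac1w\Big),$$
with $\hat P$ defined by continuity at $x=\mathsf EX$. *Reflection* means replacing $(X,x)$ by $(-X,-x)$. It sends $(u,w,P,\hat P)$ to $(-u,-w,1-P,1-\hat P)$.

This setting contains every ratio $R=\epsilon'A\epsilon/\epsilon'B\epsilon$ with $\epsilon\sim N(\mu,I)$, $A$ symmetric and $0\ne B\ge0$. If $0<\Pr(R>r)<1$, take $X=\epsilon'(A-rB)\epsilon$ and $x=0$. Then $P=\Pr(R>r)$, and $\hat P$ is the approximation studied in [2].

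### Previous results

Butler and Paolella [2], extending work of Jensen [5, §9.4], fix $n,A,B,\mu$. For a large class of ratios they compute $\lim P/\hat P$ as $r$ tends to the edge of the support. Their uniformity in $r$ comes with no explicit bound at a given $r$, and with no control as the model varies.

Large-sample error rates on compact sets are known for the lag-one serial correlation [5, 8]. Kuonen [6] documents the numerical accuracy of $\hat P$ for forms. More recent saddlepoint error bounds concern sums of i.i.d. variables [1], or averages of a growing number of independent variables [10].

On the side of tail inequalities, Zhang and Zhou [12] bound weighted and noncentral chi-square tails up to constants in the exponent. Székely and Bakirov [11] find extremal probabilities for central nonnegative forms with a given mean. Harremoës [4] orders the gamma distributions by their signed roots.

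To my knowledge, no bound on $P/\hat P$ valid for all forms was known.

### New results

**Theorem 1 (universal bound).** *For every form and every threshold, $0<\hat P<1$ and*
$$\frac27\le\frac P{\hat P}\le5,\qquad \frac27\le\frac{1-P}{1-\hat P}\le5 .$$
*In particular, these bounds hold for every ratio $R$ and every $r$ with $0<\Pr(R>r)<1$. For a fixed form, $\hat P$ decreases strictly from $1$ to $0$ as $x$ crosses the support.*

The constants $2/7$ and $5$ are not claimed to be optimal. The next two theorems are sharp.

For an integer $q\ge1$, let $G_q(w)$ be the upper tail of $\chi_q^2$ at the threshold with signed root $w$. Explicitly,
$$G_q(w)=\Pr(\chi^2_q>q\xi),\qquad q(\xi-1-\log\xi)=w^2,\quad \operatorname{sgn}(\xi-1)=\operatorname{sgn}w.$$

**Theorem 2 (sharp envelope).** *For every form and every threshold,*
$$G_1(w)\le P\le 1-G_1(-w).$$
*The two bounds are attained by $X=Z_1^2$ and $X=-Z_1^2$. Moreover, $P\ge G_q(w)$ if the largest $\lambda_j$ is negative or has multiplicity at least $q$.*

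For example, $0.3173<\Pr(X>\mathsf EX)<0.6827$ for every form.

Define
$$a_j=\frac{2\lambda_j}{\sigma(1-2\hat s\lambda_j)},\qquad \delta=\max_j|a_j|,\qquad k=\frac2{\delta^2}.$$
Since $\sum a_j^2\le2$, we have $k\ge1$. For $X=\chi_q^2$ we have $k=q$.

**Theorem 3 (sharp rate).** *There is an absolute constant $C$ such that, for every form and every threshold,*
$$-\frac{23}{4k}-\frac C{k^{3/2}}\ \le\ \frac P{\hat P}-1\ \le\ \frac8{5k}+\frac C{k^{3/2}}.$$
*Neither $23/4$ nor $8/5$ can be reduced, even for ratios with $B=I$.*

The maximum defining $\delta$ is attained at the largest positive or the most negative $\lambda_j$. If these have multiplicity at least $q$, then $k\ge q$ at every threshold. So for the noncentral $\mathrm{Beta}(m/2,(n-m)/2)$ law of [2, §4], the relative error is $O(1/\min(m,n-m))$, uniformly over the whole support and all noncentralities.

Section 7 shows that the density approximation of [2] admits no analogue of Theorem 1.

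The proofs use the steepest descent curve. For Lévy processes with completely monotone jumps, this curve is the "spine" studied by Kwaśnicki [7], who also uses the device of deforming a contour onto it and integrating by parts. We prove the facts about it that we need.

## 2. A measure attached to a form

Call a finite measure *admissible on* $[-\beta,\alpha]$ if it is carried by that interval and dominates $|a|\,da$ there. Here $\alpha,\beta\ge0$ and $\alpha+\beta>0$.

The identity $-\log(1-cs)-cs=s^2\int_0^c a(1-as)^{-1}da$ gives
$$K(s)=s\,\mathsf EX+\frac{s^2}2\int\frac{\rho_0(da)}{1-as}.\tag{1}$$
Here $\rho_0$ is the sum over $j$ of two pieces: the measure $|a|\,da$ on the interval between $0$ and $2\lambda_j$, and an atom of mass $4\lambda_j^2\nu_j^2$ at $2\lambda_j$. It is admissible on an interval $[-\beta_0,\alpha_0]$.

Let $Y$ have the law of $(X-x)/\sigma$ under the tilt $e^{\hat sX-K(\hat s)}$. It has mean $0$ and variance $1$, and
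$$P=e^{-w^2/2}\,\mathsf E[e^{-uY};Y>0].\tag{2}$$
Under the tilt, $X/\sigma$ is again a form, with coefficients $a_j/2$. So the cumulant generating function of $Y$ is
$$L(\zeta)=K(\hat s+\zeta/\sigma)-K(\hat s)-x\zeta/\sigma=\frac{\zeta^2}2\int\frac{\rho(da)}{1-a\zeta},$$
where $\rho$ is a probability measure, admissible on an interval $[-\beta,\alpha]$ with $\max(\alpha,\beta)=\delta$. On this interval $1+ua>0$, because $1+ua_j=(1-2\hat s\lambda_j)^{-1}$. Write $m_i=\int a^i\rho(da)$.

**Lemma 4.** *Let $D$ be continuous on $[b,\infty)$ and positive on $(b,\infty)$, with infinite integral. Let $\eta$ be a finite measure carried by $(-\infty,b']$ that dominates $D(a)\,da$ on the possibly empty interval $[b,b']$. Define $\gamma\ge b$ by $\int_b^\gamma D=\eta(\mathbb R)$. Then $\gamma\ge b'$, and*
$$\int\varphi\,d\eta\le\int_b^\gamma\varphi(a) D(a)\,da$$
*for every $\varphi$ that is bounded and increasing on an interval carrying both measures.*

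*Proof.* Comparing masses gives $\gamma\ge b'$. The two measures have equal mass, and $\eta((-\infty,a])\ge\int_b^{\min(a,\gamma)}D$ for all $a\ge b$. This is stochastic domination. ∎

Apply the lemma to $\rho-|a|1_{[-\beta,0]}\,da$, with $b=0$ and $D(a)=a$. Together with reflection, this gives
$$m_1\le\frac{\gamma^3-\beta^3}3\quad\text{with }\gamma^2=2-\beta^2,\qquad\quad |m_1|\le\frac{2\sqrt2}3<1.\tag{3}$$

Define $y>-1$ by $\int(1+ua)^{-1}\rho(da)=(1+y)^{-1}$. Then
$$\int\frac{ua-y}{1+ua}\,\rho(da)=0,\qquad \int\frac{(ua-y)^2}{1+ua}\,\rho(da)=um_1-y.\tag{4}$$
In particular $y\le um_1$. Since $w^2=2L(-u)$,
$$w^2=\frac{u^2}{1+y}\ge\frac{u^2}{1+um_1}.\tag{5}$$
We will also use the elementary inequalities
$$1+\tfrac32v\le(1+v)^{3/2}\le1+\tfrac32v+\tfrac12v^2\qquad(v\ge-1).\tag{6}$$

## 3. An exact formula for the tail

Let $\mathbb H$ be the open upper half-plane.

**Lemma 5.** *Let $F(z)=c_0z+\frac{z^2}2\int(1-az)^{-1}\varrho(da)$, with $c_0$ real and $\varrho$ admissible. For $z\in\mathbb H$ put*
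$$\omega=1/z,\qquad p=\operatorname{Re}\omega,\qquad \varrho^*(da)=\frac{\varrho(da)}{|\omega-a|^2}.$$
*For real $\ell$, the equation $F(z)=-\ell/2$ holds if and only if*
$$\varrho^*(\mathbb R)=\ell\quad\text{and}\quad\int(a-2p)\,\varrho^*(da)=2c_0.\tag{7}$$
*In that case, for real $s\ne0$ with $1-as>0$ on the support of $\varrho$,*
$$\frac{2F(s)}s=\int\frac{a-2p+s|\omega|^2}{1-as}\,\varrho^*(da).\tag{8}$$

*Proof.* We have $2F(z)/z=2c_0+\int(\bar\omega-a)\varrho^*(da)$. Equating imaginary and real parts with those of $-\ell\omega$ gives (7). For (8), substitute (7) into
$$\frac{2F(s)}s=2c_0+\int\frac{s|\omega-a|^2}{1-as}\,\varrho^*(da).\qquad∎$$

**Lemma 6.** *For each $t>0$, the equation $L(\zeta)=-t^2/2$ has exactly one root $\zeta(t)\in\mathbb H$. The root is simple and smooth in $t$. It satisfies $|\zeta(t)|\ge t$, and $\zeta(t)\sim it$ as $t\downarrow0$.*

*Proof.* The function $Q(\zeta)=2L(\zeta)/\zeta$ maps $\mathbb H$ into $\mathbb H$. The roots are the fixed points of the self-map $-t^2/Q$ of $\mathbb H$, which is not the identity. By the Schwarz lemma there is at most one fixed point, and the derivative there is not $1$. So a root is unique and simple.

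At a root, (7) says that $\rho^*$ has mass $t^2$ and barycentre $2p$. Hence $2p\in[-\beta,\alpha]$, and
$$1=\int|\omega-a|^2\rho^*(da)=t^2|\omega|^2+\int(a-2p)^2\rho^*(da).$$
This gives $|\zeta(t)|\ge t$.

Since $L(\zeta)\sim\zeta^2/2$ at $0$, a root $it+O(t^2)$ exists for small $t$. By the implicit function theorem, the set of $t$ having a root is open and the root is smooth.

This set is also closed in $(0,\infty)$. Let $t_i\to t>0$. The corresponding $\omega_i$ are bounded, so a subsequence converges to some $\omega$. If $\omega$ were real, it would lie in $[-\beta,\alpha]$, and Fatou's lemma would give
$$t^2\ge\int_{-\beta}^\alpha\frac{|a|\,da}{(\omega-a)^2}=\infty.$$
So $1/\omega\in\mathbb H$, and it is a root. ∎

By Lemmas 5 and 6, the equation $K(z)-xz=-\ell/2$ has a root in $\mathbb H$ exactly when $\ell>w^2$. For $\ell=w^2+t^2$ that root is $z=(u+\zeta(t))/\sigma$. Put
$$\theta(t)=\arg(u+\zeta(t))\in(0,\pi).$$
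This angle is unchanged by a positive rescaling of $(X,x)$, and reflection replaces it by $\pi-\theta(t)$.

Let $\tau$ be a random variable with density $te^{-t^2/2}$ on $(0,\infty)$.

**Lemma 7.** *For $v\ge0$,*
$$\mathsf E[e^{-vY};Y>0]=\frac1\pi\,\mathsf E\arg(v+\zeta(\tau)).\tag{9}$$
*Consequently*
$$P=\frac{e^{-w^2/2}}\pi\,\mathsf E\,\theta(\tau)+(1-e^{-w^2/2})1_{\{w<0\}}.\tag{10}$$

*Proof.* Let $v>0$. Then $v\,\mathsf E[e^{-vY};Y>0]$ is the value at $0$ of the continuous density of $Y-\chi_2^2/(2v)$, the two terms being independent. The characteristic function of this variable is integrable, so
$$\mathsf E[e^{-vY};Y>0]=\frac1\pi\operatorname{Im}\int_0^{i\infty}\frac{e^{L(\zeta)}}{v+\zeta}\,d\zeta.$$

For large $|\zeta|$ in $\mathbb H$, the formula for $K$ shows that $|e^{L(\zeta)}|$ is within constant factors of $|\zeta|^{-n/2}e^{-x\operatorname{Re}\zeta/\sigma}$. Along the circular arc from $i|\zeta(t)|$ to $\zeta(t)$, the real part of $\zeta$ is monotone. So on this arc $|e^L|$ is at most a constant times the larger of its two endpoint values. Both endpoint values tend to $0$ as $t\to\infty$.

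We may therefore move the contour to the curve $\zeta(t)$. This gives
$$\frac1\pi\int_0^\infty e^{-t^2/2}\,d\arg(v+\zeta(t)),$$
and integration by parts proves (9). The case $v=0$ follows by dominated convergence.

For $w\ge0$, formula (10) follows from (2) and (9). For $w<0$ it follows by reflection. ∎

## 4. Proof of Theorem 2

Let $\theta_q(t;w)$ denote the angle for $\chi_q^2$ at the threshold with signed root $w$. Assume the hypothesis on $q$ in Theorem 2, which always holds for $q=1$. We prove the pointwise inequality
$$\theta(t)\ge\theta_q(t;w)\qquad(t>0).\tag{11}$$
By (10) this gives $P\ge G_q(w)$. Reflection then gives the upper bound.

**Step 1: a chi-square through the same point.** Fix $t$. Put $\ell=w^2+t^2$ and $F(s)=K(s)-xs$. Let $z\in\mathbb H$ solve $F(z)=-\ell/2$, and put $\omega=1/z$. Choose $\gamma>0$ with
$$\int_0^\gamma\frac{qa}{|\omega-a|^2}\,da=\ell.$$
Apply Lemma 5 to the measure $qa1_{[0,\gamma]}\,da$. It yields a real $x_+$ such that
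$$F_+(s)=-\tfrac q2\log(1-\gamma s)-x_+s$$
satisfies $F_+(z)=-\ell/2$. Taking imaginary parts shows $x_+>0$. So $F_+$ belongs to the form $\frac\gamma2\chi_q^2$ at the threshold $x_+$. Let $w_+$ be its signed root. Since $F_+=-\ell/2$ has a root in $\mathbb H$, we have $w_+^2<\ell$.

**Step 2: $w_+\le w$.** By hypothesis, $\rho_0$ dominates $qa\,da$ on $[0,\alpha_0]$. The integrand in (8) has $a$-derivative $|1-s\omega|^2/(1-as)^2>0$. Apply Lemma 4 to $\rho_0^*$, with $b=0$ and $D(a)=qa/|\omega-a|^2$. It gives $\gamma\ge\alpha_0$ and
$$F(s)/s\le F_+(s)/s\qquad(-1/\beta_0<s<1/\gamma,\ s\ne0).$$
Both $F$ and $F_+$ are convex and vanish at $0$. Their minima are $-w^2/2$ and $-w_+^2/2$.

- If $w_+>0$, the minimiser $s_+$ of $F_+$ is positive and $F(s_+)\le-w_+^2/2$. Hence $w\ge w_+$.
- If $w<0$, then $\hat s<0$ and $F_+(\hat s)\le-w^2/2$. Hence $w_+\le w$.
- Otherwise $w_+\le0\le w$.

**Step 3: moving the threshold.** Increase the threshold $x'$ of $\frac\gamma2\chi_q^2$ from $x_+$ until its signed root equals $w$. The squared signed root stays below $\ell$ throughout. So the equation
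$$-\tfrac q2\log(1-\gamma z')-x'z'=-\ell/2$$
keeps a unique simple root $z'\in\mathbb H$, and
$$\frac{\partial\log z'}{\partial x'}=\Big(\frac{q\gamma}{2(1-\gamma z')}-x'\Big)^{-1}.$$
The right side has negative imaginary part. Hence $\arg z'$ decreases from $\theta(t)$ to $\theta_q(t;w)$, which proves (11). ∎

## 5. Proof of Theorem 1

### 5.1 The lower bound

Let $f$ be the density of $X$, and put $\hat f(x)=\phi(w)/\sigma$.

**Lemma 8.** *For almost every threshold, $f(x)\ge(4/5)^{3/2}\hat f(x)$.*

*Proof.* Put $\vartheta(t)=\theta_1(t;0)$. Apply (11) and its reflection to the tilted form at its mean. This gives
$$\vartheta(t)\le\arg\zeta(t)\le\pi-\vartheta(t).$$

Now $\vartheta=\arg\xi$, where $\xi\in\mathbb H$ solves $\log(1-\xi)+\xi=t^2$. Differentiating gives $d\log\xi/d(t^2)=\xi^{-1}-\xi^{-2}$. With $c=\cos\vartheta/|\xi|$, it follows that
$$\frac{d\log\sin\vartheta}{d(t^2)}=2c^2-c\ge-\frac18.$$
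Since $\vartheta(0+)=\pi/2$, we get $\sin\vartheta\ge e^{-t^2/8}$. As $|\zeta(t)|\ge t$, this yields $\operatorname{Im}\zeta(t)\ge te^{-t^2/8}$.

Let $x$ be a Lebesgue point of $f$. Then $v\,\mathsf E[e^{-vY};Y>0]\to\sigma e^{w^2/2}f(x)$ as $v\to\infty$. By (9) and Fatou's lemma,
$$\frac{f(x)}{\hat f(x)}\ge\sqrt{\frac2\pi}\,\mathsf E\operatorname{Im}\zeta(\tau)\ge\sqrt{\frac2\pi}\int_0^\infty t^2e^{-5t^2/8}\,dt=\Big(\frac45\Big)^{3/2}.\qquad∎$$

**Lemma 9.** *For $x\ne\mathsf EX$ we have $-d\hat P/dx=(1+\Delta)\hat f$, where*
$$\Delta=\frac{1+\frac32um_1-(1+y)^{3/2}}{u^2}\in\Big[-\frac49,\frac32\Big].$$

*Proof.* Since $K'''(\hat s)=3m_1\sigma^3$, we have
$$w\,\frac{dw}{dx}=\frac u\sigma,\qquad \frac{du}{dx}=\frac{1+\frac32um_1}\sigma.$$
Differentiating $\hat P$ and using (5) gives the formula. From $y\le um_1$, (6) and (3), we get $\Delta\ge-m_1^2/2\ge-4/9$.

For the upper bound, (6) and (4) give $\Delta\le\frac32S(u)$, where
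$$S(u)=\frac{um_1-y}{u^2}=\min_{c\in\mathbb R}\int\frac{(a-c)^2}{1+ua}\,\rho(da).$$
Keep $\rho$ fixed and let $u$ range over $(-1/\alpha,1/\beta)$. The integrand is jointly convex in $(c,u)$, so the minimum $S$ is convex in $u$. Also $S(u)\le u^{-2}+m_1/u$ for $u\neq0$, because $y>-1$.

By (3) and the inequality $4\beta\gamma^3\le\beta^4+3\gamma^4$, the upper limit of $S$ at the right endpoint is at most
$$\beta^2+\beta m_1\le\beta^2+\frac{\gamma^4-\beta^4}4=1.$$
The same holds at the left endpoint by reflection. Convexity gives $S\le1$. ∎

At the mean, $1/u-1/w\to-m_1/2$. So $\hat P$ is continuous, and it is strictly decreasing by Lemma 9.

As $x$ tends to the right end of the support, $P\to0$, so $w\to\infty$ by Theorem 2. If $0<u\le1/2$, then $w^2\le u^2/(1-\sqrt2u)$ is bounded. So eventually $u>1/2$, and $\hat P\to0$. By reflection, $\hat P\to1$ at the left end. In particular $0<\hat P<1$.

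Since $(4/5)^{3/2}>5/7$, Lemmas 8 and 9 give $f\ge\frac27(-d\hat P/dx)$ almost everywhere. Integrating gives $P\ge\frac27\hat P$.

### 5.2 The upper bound

At the mean, $\hat P=\frac12-m_1/(2\sqrt{2\pi})>0.3$. By monotonicity,
$$\hat P>0.3\qquad\text{whenever }u\le0.\tag{12}$$
So $P/\hat P<5$ in that case.

Assume now that $u>0$. Put
$$M(w)=\frac{1-\Phi(w)}{\phi(w)},\qquad h(w)=\frac1w-M(w),\qquad T=\frac P{\phi(w)},\qquad \hat T=\frac{\hat P}{\phi(w)}=\frac1u-h(w).$$
The standard Mills ratio bounds give $0<h(w)<\min(w^{-1},w^{-3})$. Hence $h'(w)=w\{h(w)-w^{-3}\}<0$.

**Lemma 10.** $(1+u)\hat T\ge0.69$.

*Proof.* Let $s=\sqrt{1+u}$ and $w_0=u/s=s-1/s$. By (3) and (5), $w\ge w_0$. Therefore
$$\hat T\ge\frac1u-h(w_0)=M(w_0)-\frac1{1+s}.$$
Regard $J=(1+s)^{-1}+0.69s^{-2}$ as a function of $w_0\in(0,\infty)$. It suffices to show $J\le M$. Differentiation gives
$$s(w_0J-J'-1)=-1+0.69\Big(1+\frac u{(1+u)(2+u)}\Big)+\Big(2+s+\frac2s+\frac2{s^2}+\frac1{s^3}\Big)^{-1}.$$
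The fraction in $u$ is at most $3-2\sqrt2<0.172$. Also $s+2/s+2/s^2\ge7/2$, with equality at $s=2$. So the right side is below $-1+0.809+0.182<0$.

Thus $-(\phi J)'\le\phi$. Integrating over $(w_0,\infty)$ gives $J\le M$. ∎

**Lemma 11.** *Put $N(t)=\max(t,t^2/\sqrt2)$. If $N(t)<u$, then $\theta(t)\le\frac\pi2N(t)/u$.*

*Proof.* Apply Lemma 5 to $F(z)=L(uz)$ at $z=\zeta(t)/u$. Its measure $\varrho$ is $u^2$ times the image of $\rho$ under $a\mapsto ua$. This measure has mass $u^2$ and is admissible on $[-u\beta,u\alpha]\subset(-1,\infty)$. By (7), $\varrho^*$ has mass $t^2$ and barycentre $2p$.

Put
$$g=1+2p>0,\qquad r_0=|\omega|,\qquad r_1=|1+\omega|.$$
Then $r_1^2=r_0^2+g$ and
$$|\omega-a|^2=r_0^2-ga+a(1+a).\tag{13}$$

The measure $\eta=(1+a)\varrho^*$ has mass $gt^2$. By (13) and admissibility, it dominates Lebesgue measure on $[r_0^2/g,u\alpha]$. Lemma 4 gives
$$\int a\,\eta(da)\le t^2r_0^2+g^2t^4/2.$$
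Integrate (13) against $\varrho^*$, and write $\kappa=N(t)^2/t^2\ge1$. We obtain
$$\frac{u^2}{t^2}\le2r_0^2+g+\Big(\frac{t^2}2-1\Big)g^2\le r_0^2+r_1^2+(\kappa-1)g^2.\tag{14}$$

The angle $\theta=\arg(1+1/\omega)$ is the angle at $\omega$ of the triangle with vertices $-1,0,\omega$. So
$$1=r_0^2+r_1^2-2r_0r_1\cos\theta.$$
If $\theta\ge\pi/2$, then $g\le r_0^2+r_1^2\le1$, and (14) gives $u\le N(t)$. This contradicts the hypothesis.

Hence $\theta<\pi/2$, and $r_0^2+r_1^2\le(1-\cos\theta)^{-1}$. The triangle has circumradius $1/(2\sin\theta)$, and $g/2$ is the horizontal distance from $\omega$ to the circumcentre. So
$$g^2\le\sin^{-2}\theta\le(1-\cos\theta)^{-1}.$$
Now (14) gives $1-\cos\theta\le N(t)^2/u^2$. Finally, $1-\cos\theta\ge(2\theta/\pi)^2$ on $[0,\pi/2]$. ∎

**Lemma 12.** $(1+u)T<3.45$.

*Proof.* We consider three ranges of $u$.

*Case $u\le1$.* By (2) and Theorem 2 for the tilted form at its mean,
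$$T\le\sqrt{2\pi}\Pr(Y>0)\le\sqrt{2\pi}\Pr(\chi_1^2\le1)<1.712.$$

*Case $1\le u\le\sqrt2$.* Here $w^2\ge1/2$ by (5). So the root $\xi<1$ of $\xi-1-\log\xi=w^2$ is below $0.31$. Theorem 2 gives $P\le\Pr(\chi_1^2\le\xi)\le\sqrt{2\xi/\pi}$. Hence $T\le2e^{(\xi-1)/2}<1.417$, and $(1+u)T<3.43$.

*Case $u\ge\sqrt2$.* Write $N=N(\tau)$. By (10) and Lemma 11,
$$uT\le\sqrt{\pi/2}\,\{\mathsf E\min(N,u)+u\Pr(N\ge u)\}.$$
We have $\Pr(N>v)=e^{-v^2/2}$ for $0\le v\le\sqrt2$, and $\Pr(N>v)=e^{-v/\sqrt2}$ for $v\ge\sqrt2$. So the expression in braces equals
$$\int_0^{\sqrt2}e^{-v^2/2}\,dv+\frac{\sqrt2}e+(u-\sqrt2)e^{-u/\sqrt2}.$$
The first two terms sum to less than $1.577$. Put $b=\sqrt2/u\in(0,1]$ and use $e^{-1/b}\le b/e$. Then
$$(1+u)T\le\sqrt{\pi/2}\,(1+b/\sqrt2)\{1.577+0.521(1-b)\}.$$
The right side increases on $[0,1]$, and at $b=1$ it is below $3.38$. ∎

Lemmas 10 and 12 give $P/\hat P\le3.45/0.69=5$. Reflection gives the bounds for $(1-P)/(1-\hat P)$. This proves Theorem 1. ∎

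## 6. Proof of Theorem 3

In this section $C$ and all implied constants are absolute. Until stated otherwise, $u>0$. Put
$$\Lambda=\tfrac32m_2-\tfrac{15}8m_1^2-\Delta.$$
The quantity $\phi(w)\Lambda/u$ is the classical second-order correction to $\hat P$; see Daniels [3]. We first bound $\Lambda$. We then show that it gives the relative error, uniformly over all forms.

**Lemma 13.** $-\frac{23}8\delta^2\le\Lambda\le\frac45\delta^2$.

*Proof.* Put
$$b=u\delta,\qquad m=um_1,\qquad d=m-y\ge0,\qquad \Gamma=u^2\Delta=1+\tfrac32m-(1+y)^{3/2}.$$
We have $|m|\le b$. By (4), $y$ is a weighted mean of $ua$, so $|y|\le b$ as well.

*Upper bound.* By (4),
$$u^2m_2-m^2+d^2=\int(ua-y)^2\rho(da)\le(1+b)d.$$
By (6), $\Gamma\ge\frac32d-\frac12y^2$. Therefore
$$u^2\Lambda\le\tfrac32d(b-d)-\tfrac38(y+d)^2+\tfrac12y^2\le\tfrac94bd-\tfrac{15}8d^2+\tfrac18b^2\le\tfrac45b^2.$$

*Lower bound.* Since $m_2\ge m_1^2$, we have $u^2\Lambda\ge-\frac38b^2-\Gamma$. It suffices to show $\Gamma\le\frac52b^2$. The inequality $\int(b^2-u^2a^2)(1+ua)^{-1}\rho(da)\ge0$ rearranges to
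$$b^2\ge m-y+my.$$
There are three cases.

- If $my\ge0$, then (6) gives $\Gamma\le\frac32(m-y)\le\frac32b^2$.
- If $m\ge1$, then $\Gamma\le1+\frac32m\le\frac52b^2$.
- Otherwise $-1<y<0<m<1$, and
$$\Gamma\le1+\tfrac32m-(1+y)^2\le\tfrac52(m-y+my)\le\tfrac52b^2.$$
The middle inequality is affine in $m$, and it holds at $m=0$ and at $m=1$. ∎

**Lemma 14.** *We have $P/\hat P=1+\Lambda+O(\delta^3)$ and $|P-\hat P|\le C\delta^3$.*

*Proof.* The function
$$V(\zeta)=\zeta\Big(\int\frac{\rho(da)}{1-a\zeta}\Big)^{1/2}$$
is analytic for $|\zeta|<1/\delta$. It satisfies $V'(0)=1$, and $|V(\zeta)|\le\sqrt2|\zeta|$ for $|\zeta|\le1/(2\delta)$.

Apply Cauchy's estimates and the inverse function theorem to $\delta V(\cdot/\delta)$. They give an absolute $c>0$ such that $V$ has an analytic inverse $W$ on $|v|<3c/\delta$, with $W(0)=0$ and $|W'-1|\le1/3$. The image of $W$ contains the disc $|\zeta|<2c/\delta$, and $\zeta(t)=W(it)$ for $t<3c/\delta$. Series inversion gives
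$$W(v)=v-\tfrac12m_1v^2+\big(\tfrac58m_1^2-\tfrac12m_2\big)v^3+\cdots.$$

Near $0$, write
$$\psi(v)=\log(1+W(v)/u)-\log(1+v/w)=\sum_{j\ge1}\psi_jv^j.$$
The coefficients are real, with
$$\psi_1=\frac1u-\frac1w,\qquad \psi_3=-\frac\Lambda{3u}.$$
Define $\mathcal R(t)=\theta(t)-\arctan(t/w)-\psi_1t+\psi_3t^3$. We claim that
$$|\mathcal R(t)|\le\frac{C\delta^4(t^5+t^6)}{1+u}\ \ (t>0),\qquad \frac{|\Lambda|}u\le C\delta^3,\qquad |\Lambda|(1+u)h(w)\le C\delta^3.\tag{15}$$

*Case $u\delta\le c$.* Here $W(-w)=-u$. So $\psi$ differs by a real constant from
$$\log\frac{W(v)-W(-w)}{v+w}.$$
The quotient is within $1/3$ of $1$ throughout $|v|<3c/\delta$. Hence $|\psi_j|\le C(\delta/3c)^j$.

For $t\le c/\delta$ we have $\operatorname{Im}\psi(it)=\theta(t)-\arctan(t/w)$, so $|\mathcal R(t)|\le C\delta^5t^5$. For $t>c/\delta$, each term of $\mathcal R(t)$ separately obeys this bound. Since $\delta\le C/(1+u)$, the first claim follows.

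The second claim is the bound on $\psi_3$. The third follows from the second, because $w\ge u/C$ by (5) and $h(w)\le\min(w^{-1},w^{-3})$.

*Case $u\delta>c$.* Here $1+u\le Cu$, and (5) gives $w^2\ge u/(C\delta)$.

On $|v|\le c/(2\delta)$ we have $|W|\le2c/(3\delta)<2u/3$. So $\log(1+W/u)$ is analytic there and bounded by $C/(u\delta)$. Its $j$th Taylor coefficient is therefore at most $C(u\delta)^{-1}(2\delta/c)^j$ in modulus.

It follows that, for $t\le c/(4\delta)$, the function $\theta(t)$ differs from its cubic Taylor polynomial by at most $C\delta^4t^5/u$. For larger $t$, the polynomial and $\theta(t)$ are each $O(\delta^4(t^5+t^6)/u)$. For $\theta$ this uses $\theta(t)\le\pi N(t)/u$, which follows from Lemma 11.

Also, $\arctan(t/w)$ differs from its cubic Taylor polynomial by at most $t^5/(5w^5)\le C\delta^4t^5/u$. This proves the first claim. The other two follow from Lemma 13, together with $1/u<\delta/c$ and $u/w^3\le C\delta^2$.

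*Conclusion.* We use the standard integrals
$$\sqrt{2/\pi}\,\mathsf E\tau=1,\qquad \sqrt{2/\pi}\,\mathsf E\tau^3=3,\qquad \sqrt{2/\pi}\,\mathsf E\arctan(\tau/w)=M(w).$$
With (10) and (15), they give
$$T=\hat T+\frac\Lambda u+O\Big(\frac{\delta^4}{1+u}\Big).$$
Hence $|P-\hat P|\le C\delta^3$. Now divide by $\hat T$ and use $1/(u\hat T)=1+h(w)/\hat T$. Lemma 10 and (15) then give $P/\hat P=1+\Lambda+O(\delta^3)$. ∎

Since $\delta^2=2/k$, Lemmas 13 and 14 prove the inequalities of Theorem 3 for $u>0$.

The bound $|P-\hat P|\le C\delta^3$ extends to $u<0$ by reflection, and to $u=0$ by continuity. By (12), $P/\hat P=1+O(\delta^3)$ for $u\le0$. So the inequalities hold there too.

**Sharpness.** Fix $\varepsilon\in[-1,1]$ and $0<\delta<1$. Let $\rho$ be $|a|\,da$ on $[-\delta,\delta]$, plus atoms of mass $\frac12(1\pm\varepsilon)(1-\delta^2)$ at $\pm\delta$. By (1), this is the measure of a form $X'$ with two terms and variance $1$.

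For $0<u<1/\delta$, tilt $X'$ by $e^{-uX'}$ and take the threshold $x=\mathsf EX'$. The result is a form whose data are exactly $(\rho,u)$.

As $u\uparrow1/\delta$, the integral $\int(1+ua)^{-1}\rho(da)$ diverges. So $y\to-1$, and
$$\frac\Lambda{\delta^2}\to\frac12-\frac32\varepsilon-\frac{15}8\varepsilon^2+O(\delta^2).$$
The leading term is $-23/8$ at $\varepsilon=1$, and $4/5$ at $\varepsilon=-2/5$. Letting $\delta\to0$ and applying Lemma 14 shows that both constants are optimal.

To obtain ratios, replace $X-x$ by $X-x(1+\eta Z_{n+1})^2$ and let $\eta\to0$. The new variable is a form at threshold $0$, so it comes from a ratio with $B=I$ and $r=0$. Its cumulant generating function converges locally uniformly to $K(s)-xs$. Hence $P$, $\hat P$ and $k$ all converge to their original values. ∎

## 7. Edge limits and the density approximation

**Edge limits.** For $u>0$ we have the identity $P/\hat P=uT/(1-uh(w))$. By (3) and (5), $u\le w^2+w$, so $0<uh(w)\le w^{-1}+w^{-2}$. Thus, for all forms and all thresholds with $w\ge2$,
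$$\frac P{\hat P}=\sqrt{2\pi}\,\Big(\text{density at $0$ of }Y-\frac{\chi_2^2}{2u}\Big)\,\big(1+O(1/w)\big),$$
with an absolute implied constant. This is a finite-threshold version of the tail limit in [2, Theorem 14]. It needs no assumption on the limiting eigenvalues or eigenvectors.

**Densities.** Let $\hat f_R$ be the saddlepoint density of [2, (13)]. The quotient $f_R/\hat f_R$ has no universal bound in either direction.

*No upper bound.* Take $A=\operatorname{diag}(1,0,-1)$, $B=I_3$ and $\mu=0$. Then $R=U\cos\Theta$, where $U\sim\mathrm{Beta}(1,1/2)$ and $\Theta$ is an independent uniform angle. Since $\mathsf E\,U^{-1}=\infty$,
$$f_R(r)=\frac1\pi\,\mathsf E\big[(U^2-r^2)^{-1/2};\,U>|r|\big]\to\infty\qquad(r\to0).$$
However, $\hat f_R$ is finite and continuous at $0$. So the density error can be unbounded inside the support, even for a single ratio in the class treated in [2]. The edge limits of [2] are not affected.

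*No lower bound.* Take $R=\epsilon_2/\epsilon_1$ with $\mu=(0,\mu_2)$. At $r=0$ the saddlepoint is $0$, and
$$f_R(0)=\frac{e^{-\mu_2^2/2}}\pi,\qquad \hat f_R(0)=\frac1{\sqrt{2\pi(1+\mu_2^2)}}.$$
The quotient tends to $0$ as $\mu_2\to\infty$.

## References

1. D. Anade, J.-M. Gorce, P. Mary and S. Perlaza. An upper bound on the error induced by saddlepoint approximations: applications to information theory. arXiv:2007.05319.
2. R. W. Butler and M. S. Paolella. Uniform saddlepoint approximations for ratios of quadratic forms. *Bernoulli* 14 (2008), 140–154.
3. H. E. Daniels. Tail probability approximations. *Internat. Statist. Rev.* 55 (1987), 37–48.
4. P. Harremoës. Bounds on tail probabilities in exponential families. arXiv:1601.05179.
5. J. L. Jensen. *Saddlepoint Approximations.* Oxford University Press, 1995.
6. D. Kuonen. Saddlepoint approximations for distributions of quadratic forms in normal variables. *Biometrika* 86 (1999), 929–935.
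7. M. Kwaśnicki. Fluctuation theory for Lévy processes with completely monotone jumps. arXiv:1811.06617.
8. O. Lieberman. Saddlepoint approximation for the least squares estimator in first-order autoregression. *Biometrika* 81 (1994), 807–811.
9. R. Lugannani and S. Rice. Saddle point approximation for the distribution of the sum of independent random variables. *Adv. Appl. Probab.* 12 (1980), 475–490.
10. Z. Niu, J. Ray Choudhury and E. Katsevich. The saddlepoint approximation for averages of conditionally independent random variables. arXiv:2407.08915.
11. G. J. Székely and N. K. Bakirov. Extremal probabilities for Gaussian quadratic forms. *Probab. Theory Related Fields* 126 (2003), 184–202.
12. A. R. Zhang and Y. Zhou. On the non-asymptotic and sharp lower tail bounds of random variables. arXiv:1810.09006.
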